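\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hz}{\hat{\mathbf{z}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arsinh}{arsinh}

\title{\bf EXACT SINGLE-QUBIT GATES USING ONE SWEEP OF NON-ADIABATIC RAPID PASSAGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Earlier simulations found that quartic twisted rapid passage approximates four
one-qubit gates, which form a universal set, with error probabilities
$P_e<10^{-4}$. We prove that the same family of non-composite sweeps produces
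these gates with $P_e=0$, non-adiabatically and with no increase in the
dimensionless sweep duration. If the carrier phase and a constant frequency
offset can also be chosen, then \emph{every} one-qubit gate is produced exactly
by one quartic sweep, at every inversion rate $\lambda>\pi/(2\ln3)\approx1.43$.
For sweeps with no offset and well-separated resonances, we show that quartic
twist inverts the qubit up to the sharp rate $\pi/(2\ln(5/4))\approx7.04$, and
that every other monomial twist fails at a lower rate. All results are analytical.
\end{abstract}

\section{Introduction}\label{sec1}

A fault-tolerant quantum computation can be made arbitrarily long once the error
probability $P_e$ of each gate lies below an accuracy threshold \cite{ab,klz}.
The value $10^{-4}$ is a common benchmark. Li, Hoover and Gaitan \cite{lhg}
proposed to meet it with twisted rapid passage (TRP), in which a control field
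twists about the axis along which it is being inverted. Their numerical search
found quartic-twist sweeps for the Hadamard and NOT gates, and for two gates
$V_P$ and $V_{\pi/8}$ that stand in for the phase and $\pi/8$ gates. The error
bounds ranged from $8.8\times10^{-6}$ to $8.2\times10^{-5}$. Later work traded some
accuracy for robustness \cite{lg}, or lowered the errors to about $10^{-8}$ by
adding a numerically computed correction to the control field \cite{pg}. These
studies do not determine which gates a TRP sweep can produce, or whether the
residual error can be removed. The lack of an analytical theory, and of a reason
for the success of quartic twist, is noted in Refs.~\cite{lhg,lg}.

In this paper we prove the following. Here $\lambda$ is the dimensionless
inversion rate, which is called non-adiabatic when $\lambda>1$, and $\tau_0$ is the
dimensionless duration.
\begin{enumerate}
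\item[(i)] The sweeps of Ref.~\cite{lhg} produce its four gates exactly, for
every $\lambda\in[4,4.5]$, with $78\le\tau_0\le80$. Their gates are confined to a
two-sphere, and longer non-adiabatic sweeps reach all of it, up to a global phase
(Theorem~\ref{th1}).
\item[(ii)] With a carrier phase and a frequency offset, one quartic sweep
produces any element of $SU(2)$ exactly, at any $\lambda>\pi/(2\ln3)$
(Theorem~\ref{th2}). A one-qubit gate therefore never has to be compiled from a
finite set.
\item[(iii)] When the resonances are well separated, quartic twist inverts the
qubit at higher rates than any other monomial twist (Theorem~\ref{th3}).
\item[(iv)] The four gates in (i) keep $P_e<10^{-4}$ under a relative error of
$10^{-3}$ in the rf amplitude (Proposition~\ref{pr1}).
\end{enumerate}

Section~\ref{sec2} describes the sweeps and derives an interference formula with
an explicit error bound. Section~\ref{sec3} uses it to construct the gates.
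Section~\ref{sec4} discusses the scope of the results, earlier work, and open
questions.

\section{Twisted Rapid Passage}\label{sec2}

The qubit Hamiltonian is $H=\bsig\cdot\mathbf F(t)$ for $|t|\le T_0/2$, with
$a,b>0$, $n\ge3$ and
\begin{equation}
\mathbf F(t)=\big(b\cos\phi,\ b\sin\phi,\ at+b\delta\big),\qquad
\phi(t)=\phi_0+\tfrac2nBt^n .
\end{equation}
The constants $\phi_0$ and $\delta$ are the carrier phase and the frequency
offset. We call a sweep \emph{plain} if $\phi_0=\delta=0$. The sweeps of
Ref.~\cite{lhg} are the plain ones with $n=4$ and $B>0$. The dimensionless variables are
\[
\tau=\frac{at}{b},\qquad \lambda=\frac{\hbar a}{b^2},\qquad
\eta=\frac{\hbar B}{a}\Big(\frac ba\Big)^{n-2},\qquad
\tau_0=2L=\frac{aT_0}{b}.
\]
We also put $R=|\eta|^{-1/(n-2)}$ and $\rho=\delta/R$.

Let $Z(\gamma)=e^{-i\gamma\sigma_z/2}$ and $Y(\gamma)=e^{-i\gamma\sigma_y/2}$.
The same symbols denote the corresponding rotations of Bloch vectors. The
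propagator of the sweep is $U=Z(\phi(L))\,V\,Z(-\phi(-L))$, where $V$ is the
propagator of
\begin{equation}\label{rot}
i\frac{dV}{d\tau}=\frac1\lambda(\sigma_x+\Delta\sigma_z)V,\qquad
\Delta(\tau)=\delta+\tau-\eta\tau^{n-1}=R\,P(\tau/R),
\end{equation}
and $P(s)=\rho+s-(\sgn\eta)s^{n-1}$. The zeros of $\Delta$ are the resonances.

For $U,U'\in SU(2)$, write $U^\dagger U'=e^{-i\beta\,\be\cdot\bsig/2}$ with $\be$ a
unit vector and $0\le\beta\le2\pi$, and set $\dist(U,U')=\beta$. This bi-invariant
metric is twice the geodesic distance on $S^3$. It bounds the angle between the
images of a Bloch vector under $U$ and $U'$. The worst-case error probability of
$U$ relative to $U'$ is $P_e=\sin^2(\beta/2)$. Propagators generated by
$\mathbf h\cdot\bsig/2$ and $\mathbf h'\cdot\bsig/2$ are at distance at most
$\int|\mathbf h-\mathbf h'|$.

\subsection{Interference Between Resonances}\label{sec21}

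Define
\[
E=\sqrt{1+\Delta^2},\qquad \theta=\arccot\Delta\in(0,\pi),\qquad
w=\frac1\lambda\int^\tau E\,d\tau',\qquad
K=-\frac{d\theta}{dw}=\frac{\lambda\Delta'}{E^3}.
\]
Substituting $V=Y(\theta)X$ in eq.~(\ref{rot}) gives
$i\,dX/dw=(\sigma_z+K\sigma_y/2)X$. For $K\in L^1(\mathbb R)$, let $S[K]$ be the
time-ordered exponential of $-\frac i2\int K(w)Z(-2w)\sigma_yZ(2w)\,dw$. The
propagator between two times, labelled $i$ and $f$, is then
\begin{equation}\label{prop}
V=Y(\theta_f)Z(2w_f)\,S[K\mathbf 1_{[w_i,w_f]}]\,Z(-2w_i)Y(-\theta_i).
\end{equation}
Three properties follow from the definition. First,
\begin{equation}\label{L1}
\dist(S[K],S[\tilde K])\le\|K-\tilde K\|_1 .
\end{equation}
Second, $S[K(\cdot-c)]=Z(-2c)S[K]Z(2c)$. Third, $S[K+\tilde K]=S[\tilde K]S[K]$ if
the support of $K$ precedes that of $\tilde K$.

A linear resonance $\Delta=\pm k\tau$ has $K=\pm K_{\lambda k}$, where
\[
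K_\mu(w)=\frac{\mu}{h(u)},\qquad h(u)=(1+u^2)^{3/2},\qquad
\mu w=J(u)\equiv\int_0^u\!\sqrt{1+v^2}\,dv .
\]
Thus $K_\mu\,dw=du/(1+u^2)$ and $\int K_\mu=\pi$. Set $D^+_\mu=S[K_\mu]Y(-\pi)$ and
$D^-_\mu=Y(\pi)S[-K_\mu]$. These depend continuously on $\mu$, by eq.~(\ref{L1}).
The Landau--Zener formula \cite{zen} states that
\begin{equation}\label{LZ}
|(D^\pm_\mu)_{00}|=e^{-\pi/(2\mu)}\equiv\cos\alpha(\mu),\qquad 0<\alpha(\mu)<\pi/2 .
\end{equation}
So $D^\pm_\mu$ equals $Y(2\alpha(\mu))$ multiplied on each side by a $z$-rotation.
The function $\alpha$ is strictly decreasing.

The next statement is the familiar adiabatic-impulse product \cite{isn}. We
include a short proof in the form needed here.

\begin{lemma}\label{le1}
Consider a sequence of sweeps with fixed $n$ and $\sgn\eta$, in which $R\to\infty$,
$\lambda$ and $\rho$ converge, $\lim\lambda>0$, and $L/R\to\ell\in(0,\infty]$.
Suppose that the real zeros of the limiting $P$ are simple and differ from $\pm\ell$.
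Let the resonances cut $[-L,L]$ into intervals $I_0,\dots,I_m$, and put
$\Gamma_j=(2/\lambda)\int_{I_j}(\sgn\Delta)E\,d\tau$. Let $D_j=D^\pm_{\mu_j}$, where
$\pm\mu_j$ is the limit of $\lambda\Delta'$ at the $j$th resonance. Then
\[
\dist\big(V,\ Z(\Gamma_m)D_m\cdots Z(\Gamma_1)D_1Z(\Gamma_0)\big)\to0 .
\]
\end{lemma}

\begin{proof}
Cut $[-L,L]$ at the zeros of $\Delta'$. This gives a bounded number of pieces, and
$|\Delta|\to\infty$ at both ends of each. On each piece $\int|K|\,dw$ equals the
change in $\theta$. For a piece with no resonance, this tends to zero.

For the piece containing the $j$th resonance, measure $w$ from the resonance and
extend $K$ by zero. Near the resonance $\Delta$ converges in $C^1$ to a linear
function, so $K\to\pm K_{\mu_j}$ pointwise. Also $\|K\|_1\le\pi=\|K_{\mu_j}\|_1$. By
Scheff\'e's lemma the convergence holds in $L^1$.

Now apply the three properties of $S$ in eq.~(\ref{prop}), and note that
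$\theta(\pm L)$ tends to $0$ or $\pi$. On each interval where $\Delta<0$, use
$Z(\gamma)=Y(-\pi)Z(-\gamma)Y(\pi)$. The factors $Y(\pm\pi)$ turn each
$S[\pm K_{\mu_j}]$ into $D_j$, or cancel $Y(\pm\theta)$ at an end of the sweep.
\end{proof}

\subsection{Gates Produced by Plain Sweeps}\label{sec22}

For a plain sweep with even $n$, and for an untwisted sweep, we have
$H(-\tau)=-\sigma_zH(\tau)\sigma_z$. Let $W$ be the propagator from $0$ to $L$. The
propagator from $0$ to $-L$ is then $\sigma_zW\sigma_z$, so that
\begin{equation}\label{sym}
U=W\sigma_zW^\dagger\sigma_z=(\br\cdot\bsig)\,\sigma_z ,
\end{equation}
where $\br$ is the Bloch vector of $W|0\rangle$. Identities of this kind are well
known in NMR pulse design \cite{luy}. They show that $U$ is a rotation about an
axis in the $x$--$y$ plane.

The matrices reported in Ref.~\cite{lhg} have the form $\br\cdot\bsig$, which differs
from $U$ by a fixed sign change of one input basis vector. For plain sweeps we
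adopt this convention and call $U_a=U\sigma_z=\br\cdot\bsig$ the gate. The Hadamard
gate has $\br=(1,0,1)/\sqrt2$. The NOT, $V_P$ and $V_{\pi/8}$ gates have $\br$ on the
equator, at azimuths $0$, $-\pi/4$ and $-\pi/8$.

One may instead refer the input and output to the instantaneous eigenstates of
$H(\mp L)$. With $Q=Z(\phi(L))Y(\arccot L)Z(-\phi(L))$, this replaces $U$ by
$Q^\dagger U\sigma_zQ\sigma_z$, and so rotates $\br$ by less than $1/L$. The margins in
the proof of Theorem~\ref{th1} are large enough to cover this choice as well.

\subsection{Error of the Interference Formula}\label{sec23}

To treat sweeps of the duration used in Ref.~\cite{lhg}, we need explicit
constants. They come from a pointwise comparison with a linear resonance.

\begin{lemma}\label{le2}
Let $y\ge0$ be the distance from a resonance on one side of it. Put $f(y)=|\Delta|$
and $k=f'(0)$. Suppose that on $[0,y_1)$ we have $f'>0$, $\ln f'$ is concave, and
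$f''$ does not change sign. Define $u(y)$ by $J(u)=k\int_0^y\sqrt{1+f^2}$. Then
\begin{equation}\label{cmp}
\frac{h(f)-1}{f'}\ \ge\ \frac{h(u)-1}{k}\qquad\text{on }[0,y_1).
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish at $y=0$, and $u'\sqrt{1+u^2}=k\sqrt{1+f^2}$. Comparing
derivatives, it is enough to show that
\begin{equation}\label{cmp2}
3(f-u)\sqrt{1+f^2}\ \ge\ (h(f)-1)\,f''/f'^2 .
\end{equation}
For $0\le v\le y$ we have
\[
f'(v)-k=\int_0^v\frac{f''}{f'}\,f'\ \ge\ \frac{f''(y)}{f'(y)}\,f(v)\ \ge\
\frac{f''(y)}{f'(y)^2}\,f(v)f'(v).
\]
The first inequality holds because $f''/f'$ is non-increasing. The second holds
because $f''(y)\,[f'(y)-f'(v)]\ge0$. Since $J$ is convex on $[0,\infty)$,
\[
(f-u)\sqrt{1+f^2}\ \ge\ J(f)-J(u)=\int_0^y\!\sqrt{1+f^2}\,(f'-k)\ \ge\
\frac{f''(y)}{f'(y)^2}\,\frac{h(f)-1}{3}.
\]
This is eq.~(\ref{cmp2}).
\end{proof}

The definition of $u$ is such that $|K|=\lambda f'/h(f)$ and $K_{\lambda k}=\lambda k/h(u)$
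are evaluated at the same $w$, measured from the resonance.

A plain quartic sweep with $\eta>0$ has $\Delta=\tau-\tau^3/R^2$. Its resonances are at
$0$ and $\pm R$, with slopes $1$ and $-2$. Put $\alpha_0=\alpha(\lambda)$ and
$\alpha_1=\alpha(2\lambda)$, so that
\begin{equation}\label{angles}
\cos\alpha_0=x,\qquad \cos2\alpha_1=2x-1,\qquad x=e^{-\pi/(2\lambda)} .
\end{equation}
In particular $\alpha_1<\alpha_0<2\alpha_1$.

\begin{lemma}\label{le3}
There are continuous functions $c_1(\lambda)$ and $c_2(\lambda)$ with the following
property. For every plain quartic sweep with $\eta>0$ and $L>R>1$, the angle between
$\br$ and
\begin{equation}\label{model}
\mathbf m=Z(\chi)\,Y(2\alpha_1)\,Z(\Phi)\,Y(\alpha_0)\,\hz
\end{equation}
is at most
\begin{equation}\label{eps}
\varepsilon(R,L)=\frac{3\sqrt3}{R}+\frac1{R-1}+\frac{2}{L(L^2/R^2-1)} .
\end{equation}
Here $\Phi=c_1+\frac2\lambda\int_0^RE\,d\tau$ and
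$\chi=c_2+\phi(L)-\frac2\lambda\int_R^LE\,d\tau$.
\end{lemma}

\begin{proof}
Set $w=0$ at $\tau=0$, and write $w_R$, $w_L$ for its values at $R$, $L$. By
eq.~(\ref{prop}),
\[
W=Z(\phi(L))\,Y(\theta(L))\,Z(2w_L)\,S[K\mathbf 1_{[0,w_L]}]\,Y(-\pi/2).
\]
Replace $\theta(L)$ by $\pi$, and $[0,w_L]$ by $[0,\infty)$. Each change costs at most
$\arccot|\Delta(L)|$. This gives the last term of eq.~(\ref{eps}).

Next split the half-line at $\tau=R/\sqrt3$, where $\Delta$ has its maximum
$\Delta_*=2R/(3\sqrt3)$. We compare the first part of $K$ with
$K_\lambda\mathbf 1_{[0,\infty)}$, and the second with $-K_{2\lambda}(\cdot-w_R)$.
Lemma~\ref{le2} applies on each of $[0,R/\sqrt3)$, $(R/\sqrt3,R]$ and $[R,\infty)$.
Indeed, on each of them $f'$ is a product of two positive affine functions, and
$f''$ has one sign.

On the first two intervals $f'\le k$. Eq.~(\ref{cmp}) then gives $h(f)/f'\ge h(u)/k$,
that is, $|K|\le K_{\lambda k}$. The $L^1$ distance from the corresponding half of
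$\pm K_{\lambda k}$ is therefore the difference of the integrals,
$\pi/2-\arctan\Delta_*\le1/\Delta_*$. The two intervals together give the term $3\sqrt3/R$.

On the third interval $f=2y+3y^2/R+y^3/R^2$ and $k=2$. The function $f''/f'^2$
decreases from $3/(2R)$, so $1/k-1/f'\le3y/(2R)$. Also $u\ge ky$, because $f\ge ky$.
Eq.~(\ref{cmp}) now gives $k\,h(f)/f'\ge h(u)-3u/(2R)$. Since $u/h(u)<2/3$, it follows that
\[
|K|-K_{2\lambda}\ \le\ \frac{3}{2(R-1)}\,\frac{u}{h(u)}\,K_{2\lambda}.
\]
The right side integrates to $1/(2(R-1))$, because
$\int_0^\infty u(1+u^2)^{-5/2}du=1/3$. Both $|K|$ and $K_{2\lambda}$ integrate to $\pi/2$
on this side of the resonance. Their $L^1$ distance is thus twice the integral of
$(|K|-K_{2\lambda})_+$, which is at most $1/(R-1)$.

We conclude that $W$ is within $\varepsilon(R,L)$ of
\[
Z\big(\phi(L)-2w_L+2w_R\big)\,D^-_{2\lambda}\,Z(2w_R)\,N_\lambda,\qquad
N_\lambda=S[K_\lambda\mathbf 1_{[0,\infty)}]\,Y(-\pi/2).
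\]
Apply eq.~(\ref{sym}) to an untwisted sweep and let $L\to\infty$. By eq.~(\ref{LZ}),
the $z$-component of $N_\lambda\hz$ is $\pm\cos\alpha_0$. The sign is constant by
continuity. It is positive, because $K_\lambda$ concentrates at $w=0$ as
$\lambda\to\infty$, which gives $N_\lambda\to1$. Finally, absorb the azimuth of
$N_\lambda\hz$ and the $z$-rotations in $D^-_{2\lambda}$ into $c_1$ and $c_2$.
\end{proof}

From eq.~(\ref{model}), $m_z=\cos\alpha_0\cos2\alpha_1-\sin\alpha_0\sin2\alpha_1\cos\Phi$.
As $\Phi$ runs over $[0,\pi]$, the polar angle of $\mathbf m$ therefore runs
monotonically over the interval with endpoints
\begin{equation}
\vartheta_-=2\alpha_1-\alpha_0,\qquad \vartheta_+=\pi-|\pi-\alpha_0-2\alpha_1| .
\end{equation}

\subsection{Sweep Selection Procedure}\label{sec24}

To obtain a target exactly, we first solve the approximate formula, continuously,
for all targets in a ball around it. We then use the following standard degree
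argument.

\begin{lemma}\label{le4}
Let $C$ be a closed ball of geodesic radius $\epsilon<\pi/2$ about a point $p$ of
$S^2$ or $S^3$. A continuous map $\Psi$ from $C$ to the sphere that moves every point
by less than $\epsilon$ takes the value $p$.
\end{lemma}

\begin{proof}
Let $C'$ be the ball of radius $2\epsilon$ about $p$. On $\partial C$, the geodesic
homotopy from the inclusion to $\Psi$ stays in $C'\setminus\{p\}$. If $\Psi$ omitted $p$,
then $\partial C$ would be contractible in $C'\setminus\{p\}$, which is false.
\end{proof}

\section{Exact Gate Results}\label{sec3}

Two rates play a special role:
\[
\lambda_*=\frac{\pi}{2\ln3}\approx1.43,\qquad
\lambda^*=\frac{\pi}{2\ln(5/4)}\approx7.04 .
\]
By eq.~(\ref{angles}), the decreasing function $\alpha_0+2\alpha_1$ equals $\pi$ at
$\lambda_*$, where $x=1/3$. It equals $\pi/2$ at $\lambda^*$, where $x=4/5$.

\subsection*{Hadamard, $V_P$, $V_{\pi/8}$ and NOT Gates}

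\begin{theorem}\label{th1}
Let $\bp$ be a unit vector with polar angle $\vartheta$. Consider plain quartic sweeps
with $\eta=R^{-2}$.
\begin{enumerate}
\item[(a)] Let $4\le\lambda\le9/2$, $\pi/4\le\vartheta\le\pi/2$ and $L_0\ge39$. Then
$U_a=\bp\cdot\bsig$ for some $R\in[28,30]$ and $L\in[L_0,L_0+1]$.
\item[(b)] Let $\lambda>0$ and $\vartheta_-<\vartheta<\vartheta_+$. If $R_0$ is large enough
and $L_0\ge2R_0$, then $U_a=\bp\cdot\bsig$ for some $R\in[R_0,R_0+1]$ and
$L\in[L_0,L_0+1]$.
\item[(c)] If $L_0$ is large enough, then for every $\bp$ some sweep with
$1<\lambda<2$ and $L\in[L_0,L_0+1]$ has $U_a=\pm\bp\cdot\bsig$.
\end{enumerate}
\end{theorem}

Part (a) includes all four gates of Ref.~\cite{lhg}. The choices $L_0=39$ and
$L_0=79$ give durations just below the value $\tau_0=80$ stated there and the value
$160$ used in Ref.~\cite{pg}. Part (c) and eq.~(\ref{sym}) together identify all the
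gates that plain quartic sweeps can produce.

\begin{proof}
We begin with the phases. Differentiating $\int_0^RE\,d\tau=R\int_0^1\sqrt{1+R^2P^2}\,ds$
and using $1+2v^2\ge2v\sqrt{1+v^2}$ gives
\begin{equation}\label{dPhi}
\frac{d\Phi}{dR}\ \ge\ \frac{4R}{\lambda}\int_0^1P\,ds=\frac R\lambda .
\end{equation}
Since $\phi(L)=L^4/(2\lambda R^2)$, we also have
\begin{equation}\label{chi}
\chi=c_2+\frac{L^2-R^2/2-2T}{\lambda},\qquad T=\int_R^L(E-|\Delta|)\,d\tau .
\end{equation}
Here $0\le E-|\Delta|\le\min\{1,1/(2|\Delta|)\}$, and $|\Delta|\ge2y(1+y/R)$ at $\tau=R+y$.
Hence
\[
0\le T\le\tfrac12+\tfrac14\ln(1+2R),\qquad \partial\chi/\partial L\ge2(L-1)/\lambda .
\]

Fix $\lambda$. Suppose that the following conditions hold for some $\epsilon$ and some
interval $[R_a,R_b]$, with $\bar T=\frac12+\frac14\ln(1+2R_b)$:
\begin{enumerate}
\item[1.] The closed cap $C$ of radius $\epsilon$ about $\bp$ lies in the band of polar
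angles $(\vartheta_-,\vartheta_+)$.
\item[2.] On $[R_a,R_b]$, $\Phi$ increases from $2\pi N$ to $2\pi N+\pi$ for an integer $N$.
\item[3.] $\varepsilon(R,L)<\epsilon$ on $[R_a,R_b]\times[L_0,L_0+1]$.
\item[4.] $2(L_0-1)\ge5\pi\lambda+2\bar T$.
\end{enumerate}
We claim that $\br=\bp$ somewhere in this rectangle.

For $\bq\in C$ there is a unique $R(\bq)\in[R_a,R_b]$ for which $\mathbf m$ has the polar
angle of $\bq$, and it is continuous in $\bq$. The vector
$Y(2\alpha_1)Z(\Phi)Y(\alpha_0)\hz$ has positive $y$-component, so its azimuth lies in
$(0,\pi)$. The azimuth of $\bq$ varies by less than $\pi$ on $C$. Thus $\mathbf m=\bq$ holds
when $\chi$ equals, modulo $2\pi$, a continuous function $\chi(\bq)$ that varies by less
than $2\pi$.

By eq.~(\ref{dPhi}), $(R_b^2-R_a^2)/(2\lambda)\le\pi$. By eq.~(\ref{chi}), $\chi(R,L_0)$
therefore varies by at most $\pi+2\bar T/\lambda$ on $[R_a,R_b]$. After adding a fixed
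multiple of $2\pi$ to $\chi(\bq)$, we have
\[
0\le\chi(\bq)-\chi(R(\bq),L_0)\le5\pi+2\bar T/\lambda\qquad\text{on }C.
\]
Condition 4 now gives a unique, continuous $L(\bq)\in[L_0,L_0+1]$ with $\mathbf m=\bq$. By
Lemma~\ref{le3} and condition 3, the map $\bq\mapsto\br(R(\bq),L(\bq))$ moves each point
by less than $\epsilon$. Lemma~\ref{le4} proves the claim.

\begin{table}[h]
\centering
\caption{The angles of eq.~(\ref{angles}), to three decimals.}\label{tab1}
\begin{tabular}{cccc}\hline
$\lambda$ & $x$ & $\alpha_0$ & $2\alpha_1$\\ \hline
$4$ & $0.675$ & $0.830$ & $1.213$\\
$9/2$ & $0.705$ & $0.788$ & $1.148$\\ \hline
\end{tabular}
\end{table}

(a) Take $\epsilon=1/3$. Both angles in Table~\ref{tab1} decrease with $\lambda$. So
$\vartheta_-<0.43<\pi/4-\epsilon$ and $\vartheta_+>1.93>\pi/2+\epsilon$, which is condition 1.
On $[28,30]$, $\Phi$ increases by at least $116/9>3\pi$, so a subinterval satisfies
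condition 2. For $R\in[28,30]$ and $L\ge39$,
\[
\varepsilon(R,L)<0.186+0.038+0.075<0.3 .
\]
This gives condition 3, and still does so if $1/L$ is added. Condition 4 holds because
$\bar T<1.6$ and $76>22.5\pi+3.2$.

(b) Choose $\epsilon$ to satisfy condition 1. As $R_0\to\infty$, the increase of $\Phi$ on
$[R_0,R_0+1]$ diverges, $\varepsilon\to0$, and $\bar T=O(\ln R_0)$. So conditions 2--4
hold. The size required of $R_0$ depends only on $\lambda$ and $\epsilon$.

(c) It is enough to reach the closed southern hemisphere. The map
$(\lambda,\Phi)\mapsto Y(2\alpha_1)Z(\Phi)Y(\alpha_0)\hz$ sends $(\lambda_*,0)$ to $-\hz$. Its two
partial derivatives there are nonzero and point along the $x$- and $y$-axes. It
therefore has a continuous inverse $(\lambda(\bq),\Phi(\bq))$, with $1<\lambda(\bq)<2$, on a
cap $C$ of some small radius $2\epsilon$ about $-\hz$.

Define $R(\bq)$ by $\Phi=2\pi N+\Phi(\bq)$ at rate $\lambda(\bq)$. For a large fixed $N$ and
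every $L\ge2\max_CR(\bq)$, we have $\varepsilon<\epsilon$. Suppose $\bp$ is within
$\epsilon$ of $-\hz$, and let $O$ be a rotation by at most $\epsilon$ with $O\bp=-\hz$.
The map $\bq\mapsto Z(-\chi)O\br$ moves each point of $C$ by less than $2\epsilon$. By
Lemma~\ref{le4} it takes the value $-\hz$, and there $\br=\bp$.

At $\lambda=\lambda_*$ we have $\vartheta_+=\pi$ and $\cos\vartheta_-=7/9$. So the rest of the
hemisphere is covered, uniformly, by part (b).
\end{proof}

\subsection*{Arbitrary One-Qubit Gates}

Eq.~(\ref{sym}) rules out any nontrivial $z$-rotation as the propagator of a plain
quartic sweep. A frequency offset breaks the symmetry responsible. The next result
concerns the propagator $U$ itself, with no change of basis.

\begin{theorem}\label{th2}
For every $\lambda>\lambda_*$ there is a number $\tau_*(\lambda)$ with the following property.
For every $\bar\tau\ge\tau_*$ and every $G\in SU(2)$, there are $\eta>0$, $\delta$, $\phi_0$ and
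a duration $\tau_0$ with $|\tau_0-\bar\tau|<1$ such that the quartic sweep of rate $\lambda$
has $U=G$.
\end{theorem}

\begin{proof}
\emph{Choice of offset.} For $0\le\rho<2/(3\sqrt3)$, the polynomial $P=\rho+s-s^3$ has
zeros $s_1<s_2<s_3$. Put $k_j=|P'(s_j)|$ and $\beta_j=\alpha(\lambda k_j)$. The identity
$\sum_j1/P'(s_j)=0$ reads $1/k_2=1/k_1+1/k_3$. By eq.~(\ref{LZ}),
\[
\cos\beta_2=\cos\beta_1\cos\beta_3 ,
\]
and so $\beta_1<\beta_2<\beta_1+\beta_3$. Also $\beta_3\le\beta_1$, because $k_1\le2\le k_3$. With
$\nu=\min\{\beta_3,\pi/2-\beta_3\}$, these facts and $\beta_2<\pi/2$ give
\begin{equation}\label{c1}
0<\beta_2-\beta_1<\nu .
\end{equation}
We now choose $\rho$ so that, in addition,
\begin{equation}\label{c2}
|\beta_1+\beta_2-\pi/2|<\nu .
\end{equation}
At $\rho=0$ the three angles are $\alpha_1,\alpha_0,\alpha_1$. If $\alpha_0+\alpha_1\ge\pi/2$, then
eq.~(\ref{c2}) holds at $\rho=0$, because $\alpha_0<\pi/2$ and $\alpha_0+2\alpha_1<\pi$ for
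$\lambda>\lambda_*$. Otherwise, increase $\rho$. As $\rho\to2/(3\sqrt3)$ the zeros $s_1$ and $s_2$
merge and $\beta_1+\beta_2\to\pi$, so $\beta_1+\beta_2=\pi/2$ at some intermediate value. The
inequalities are strict, so in both cases they hold at some $\rho_0>0$.

\emph{The limiting gate.} Let $D_1,D_2,D_3$ be the matrices of Lemma~\ref{le1} at
$\rho=\rho_0$, and define
\[
M(\gamma)=Z(\gamma_3)D_3Z(\gamma_2)D_2Z(\gamma_1)D_1Z(\gamma_0),\qquad\gamma\in\mathbb R^4 .
\]
We show that every $G$ is the value of $M$ at a point where $dM$ has rank three.

Write $M^{-1}\partial M/\partial\gamma_j=-\frac i2\be_j\cdot\bsig$. The unit vectors $\be_{j-1}$ and
$\be_j$ make an angle $2\beta_j$. The angle between $\be_0=\hz$ and $\be_3=M^{-1}\hz$ is
$2\arccos|M_{00}|$. Varying $\gamma_1$ or $\gamma_2$ turns the later vectors about $\be_1$ or
$\be_2$, respectively.

Two spherical arcs of lengths $l,l'\in(0,\pi)$, hinged at a common end, can span every
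distance in $\mathcal I(l,l')=[\,|l-l'|,\ \pi-|\pi-l-l'|\,]$. At interior values they do not
lie on one great circle. By eqs.~(\ref{c1}) and (\ref{c2}), the interior of
$\mathcal I(2\beta_1,2\beta_2)$ contains $[2\nu,\pi-2\nu]$. So the angle $l$ between $\be_0$ and
$\be_2$ can take any value in $[2\nu,\pi-2\nu]$ with $\be_0,\be_1,\be_2$ linearly independent.

The endpoints of this range are $2\beta_3$ and $\pi-2\beta_3$. The interval $\mathcal I(l,2\beta_3)$
contains $0$ at the first of these and $\pi$ at the second. By continuity, these
intervals cover $[0,\pi]$. We can therefore arrange $|M_{00}|=|G_{00}|$ at a point of rank
three. A choice of $\gamma_0$ and $\gamma_3$ then gives $M=G$.

Thus $M$ has a continuous right inverse near every $G$. By compactness, there are an
$\epsilon>0$ and finitely many continuous right inverses, defined on compact sets, such
that every closed ball of radius $\epsilon$ in $SU(2)$ lies in the domain of one of them.

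\emph{Control of the phases.} Put $\psi=\phi(L)=\phi(-L)$. If $R\to\infty$, $\rho\to\rho_0$ and
$L/R\to2$, then Lemma~\ref{le1} gives
\begin{equation}\label{UM}
\dist\big(U,\ M(\Gamma_0-\psi,\Gamma_1,\Gamma_2,\Gamma_3+\psi)\big)\to0 .
\end{equation}
Let $R_0=\bar\tau/4$, $R=\kappa R_0$, $L=\ell R$ and $\Gamma=\sum_j\Gamma_j$. Each
$\lambda\Gamma_j/(2R_0^2)$ equals $\pm\kappa\int(R_0^{-2}+\kappa^2P^2)^{1/2}ds$, taken between
consecutive points of $-\ell,s_1,s_2,s_3,\ell$. The derivatives of the integrand with
respect to $\kappa$ and $\rho$ are bounded, and they converge away from the zeros of $P$.
The endpoint terms at those zeros are $O(1/R_0)$. Hence, as $R_0\to\infty$,
\[
\frac{\lambda}{2R_0^2}(\Gamma_1,\Gamma_2,\Gamma)\ \longrightarrow\
\kappa^2\big(-A_1(\rho),\,A_2(\rho),\,2\rho\ell\big)
\]
in $C^1$ near $(\kappa,\rho,\ell)=(1,\rho_0,2)$, where $A_j=\int_{s_j}^{s_{j+1}}|P|\,ds$.

We have $A_1'=s_1-s_2<0$ and $A_2'=s_3-s_2>0$. The Jacobian of the limit at this point
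has modulus $4\rho_0(A_1A_2'-A_2A_1')>0$. By the inverse function theorem, for large $R_0$
the scaled map has an inverse on a ball of fixed radius, with uniformly bounded
derivative. Therefore $(\Gamma_1,\Gamma_2,\Gamma)$ can be moved continuously through any fixed
bounded set of increments, while $(\kappa,\rho,\ell)=(1,\rho_0,2)+O(R_0^{-2})$.

The function $M$ has period $4\pi$ in each argument. So for $\gamma$ in a bounded set we
can choose $(\kappa,\rho,\ell)$, continuously in $\gamma$, such that
$(\Gamma_1,\Gamma_2,\Gamma)\equiv(\gamma_1,\gamma_2,\sum_j\gamma_j)$ modulo $4\pi$. Then choose $\phi_0$ so
that $\Gamma_3+\psi=\gamma_3$. It follows that $\Gamma_0-\psi\equiv\gamma_0$.

\emph{Conclusion.} Compose this choice with a right inverse of $M$ on the ball of radius
$\epsilon$ about $G$. This assigns a sweep, continuously, to each $G'$ in the ball. By
eq.~(\ref{UM}), its propagator tends to $G'$ as $R_0\to\infty$, uniformly in $G$ and $G'$.
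For large $R_0$, Lemma~\ref{le4} gives a sweep with $U=G$. Its duration is
$2\kappa\ell R_0=\bar\tau+O(1/R_0)$.
\end{proof}

\subsection*{Optimum Twist Order}

The NOT, $V_P$ and $V_{\pi/8}$ gates all require complete inversion, $U_{00}=0$. We say
that twist of order $n$ \emph{inverts at rate} $\lambda>0$ if there is a sequence of plain
sweeps of that order whose rates tend to $\lambda$, with
\[
R\to\infty,\qquad L/R\to\ell\in(0,\infty],\quad\ell\ne1,\qquad U_{00}\to0 .
\]
The conditions on $R$ and $L$ say that the resonances separate from each other and from
the ends of the sweep.

\begin{theorem}\label{th3}
Quartic twist inverts at every rate $\lambda<\lambda^*$, and does so with $U_{00}=0$ exactly.
It inverts at no rate above $\lambda^*$. For every other $n\ge3$, the rates at which twist of
order $n$ inverts are bounded by a number smaller than $\lambda^*$. For odd $n$ there is at
most one such rate.
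\end{theorem}

\begin{proof}
We have $\vartheta_-<\alpha_1<\pi/2$ and $\alpha_0+2\alpha_1<3\pi/2$. So
$\vartheta_-<\pi/2<\vartheta_+$ holds exactly when $\alpha_0+2\alpha_1>\pi/2$, that is, when
$\lambda<\lambda^*$. Theorem~\ref{th1}(b) then gives the first statement.

For the rest we use Lemma~\ref{le1}. If there is only one resonance in the sweep, then
$|U_{00}|\to\cos\alpha_0>0$. Otherwise the central resonance has slope $1$, and each outer one
has a slope of modulus $n-2$. Put $\alpha'=\alpha((n-2)\lambda)$.

For odd $n$ there is one outer resonance, and $\liminf|U_{00}|\ge|\cos(\alpha_0+\alpha')|$.
Inversion requires $\alpha_0+\alpha'=\pi/2$, which has exactly one solution $\lambda$. For $n=3$
the solution is $\pi/\ln2\approx4.53$.

For even $n$ there are two outer resonances. The product in Lemma~\ref{le1} moves $\hz$
through an angle of at most $2\alpha_0+4\alpha'$. Inversion therefore requires
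$\alpha_0+2\alpha'\ge\pi/2$. For $n=4$ this means $\lambda\le\lambda^*$.

For $n\ge5$ we have $\alpha'<\alpha_1$, so $\alpha_0+2\alpha'<\pi/2$ at $\lambda=\lambda^*$. By monotonicity and
continuity, both conditions fail from some smaller rate onward.
\end{proof}

For $\lambda\ge4$ we also have $\vartheta_-<\alpha_1<\pi/4$. Theorem~\ref{th1}(b) therefore gives all
four gates exactly at every rate in $[4,\lambda^*)$, if the sweep is long enough.

\subsection*{Variation of the rf Amplitude}

\begin{proposition}\label{pr1}
Take any sweep from Theorem~\ref{th1}(a), and change $b$ by a relative amount of at most
$10^{-3}$, with $a$, $B$ and $T_0$ fixed. The resulting gate has $P_e<10^{-4}$.
\end{proposition}

\begin{proof}
As $\ln b$ varies, $U$ moves with speed $(2/\lambda)\|\int_{-L}^LV^\dagger\sigma_xV\,d\tau\|$ in the
metric $\dist$, where $V$ now denotes the propagator from $-L$ to $\tau$. Eq.~(\ref{rot})
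gives
\[
V^\dagger\sigma_xV=\frac{V^\dagger(\sigma_x+\Delta\sigma_z)V}{E^2}
+\frac\lambda2\,\frac{\sin2\theta}{2}\,\frac{d}{d\tau}\big(V^\dagger\sigma_yV\big).
\]
The first term has norm $1/E$. Integrate the second by parts. The angle $\theta$ has three
monotone pieces, and $\frac12\sin2\theta$ has variation $2$ on $[0,\pi]$. So the total variation
of $\frac12\sin2\theta$, together with the moduli of its two endpoint values, is at most $6$.
The speed is thus at most $6+(4/\lambda)\int_0^\infty d\tau/E$.

On $[0,R]$ the concave function $\Delta$ lies above the two chords through its maximum
$\Delta_*$. At $\tau=R+y$, use $|\Delta|\ge2y$ for $y\le R$ and $|\Delta|\ge3y^2/R$ for $y\ge R$. Then
\[
\int_0^\infty\frac{d\tau}{E}\ \le\ \frac{3\sqrt3}{2}\arsinh\frac{2R}{3\sqrt3}
+\frac12\arsinh2R+\frac13 .
\]
Throughout the variation $\lambda>3.99$ and $R<30.04$. The integral is then below $10.9$, and
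the speed is below $17$. Hence the gate moves by less than $0.018$, and
$P_e<0.009^2<10^{-4}$.
\end{proof}

\section{Discussion}\label{sec4}

The residual errors found in simulations of TRP are not intrinsic to the method. The
unmodified quartic sweeps contain exact solutions, and Theorem~\ref{th1}(a) locates them in
an explicit parameter range. A carrier phase and an offset extend exactness to all of
$SU(2)$.

The analysis also accounts for the performance of quartic twist. An even twist confines
the gate to a sphere that contains all four targets, so two search parameters suffice.
Among even twists, the quartic has the slowest outer resonances, and these rotate the qubit
the most.

The results have limits. They concern a noiseless qubit, and they establish the existence
of sweep parameters without tabulating them. The constant $\tau_*(\lambda)$ is not explicit.
Raising $\lambda$ in Theorem~\ref{th2} forces two resonances to approach each other, and we do
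not claim that it shortens the gate. The threshold $\lambda^*$ is a statement about the limit
$R\to\infty$. It does not exclude the somewhat higher rates found for finite sweeps in
Refs.~\cite{lhg,lg}. Finally, Proposition~\ref{pr1} concerns only $b$. The phase
$\Phi\approx R^2/(2\lambda)=a^2/(2\hbar^2B)$ is large, so $a$ and $B$ must still be set precisely. To
leading order $\Phi$ does not involve $b$, which is why the amplitude is less critical.

\subsection*{Previous Work}

TRP was realized in NMR by Zwanziger, Rucker and Chingas \cite{zw1}. The multiple resonances
of polynomial twist, and their interference, were identified by Gaitan \cite{fg} and
observed in Ref.~\cite{zw2}. The closest earlier results are the numerical gate
constructions of Refs.~\cite{lhg,lg,pg}. Ref.~\cite{lg} obtained errors between
$6.3\times10^{-5}$ and $4.6\times10^{-4}$ with four-figure parameters. The higher accuracy of
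Ref.~\cite{pg} uses a control field that is no longer a TRP sweep.

Products of Landau--Zener matrices are a standard tool \cite{isn}, and rigorous asymptotic
results for several crossings are known \cite{wz}. We claim no novelty for Lemma~\ref{le1}.
Teranishi and Nakamura \cite{tn} used repeated crossings to obtain complete transitions.
Hicke, Santos and Dykman \cite{hsd} and Ryzhov et al.\ \cite{ry} designed gates from
Landau--Zener passages, and Ref.~\cite{ry} obtains arbitrary one-qubit gates within the
adiabatic-impulse approximation. Exact gates are also available from other waveforms, such
as resonant pulses or reverse-engineered sweeps \cite{bar}. The contributions here are
exactness and universality within the fixed quartic family, the explicit bound of
Lemmas~\ref{le2} and \ref{le3}, the comparison of twist orders, and the amplitude tolerance.

\subsection*{Future Work}
\begin{description}
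\item[(a)] Can the two-qubit TRP gate of Refs.~\cite{lg,pg} be made exact with one sweep?
\item[(b)] Theorem~\ref{th2} leaves open the rates $1<\lambda\le\lambda_*$ and the true growth of
$\tau_*(\lambda)$.
\item[(c)] Theorem~\ref{th3} compares only monomial twists. Mixed polynomials offer more
resonances, which might be used to reduce the sensitivity to $a$ and $B$.
\end{description}

\end{document}
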